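\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\Cc{{\mathcal C}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Tcirc{{\mathbf T}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\RE{\operatorname{Re}}
\newcommand\IM{\operatorname{Im}}
\newcommand\iu{{\mathrm i}}

\begin{document}

\title{Unitary moments, one rank at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema and Juschenko used the Clifford algebra to show that every real
correlation matrix is a matrix of second--order moments of unitary matrices.
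We prove this by an induction whose only computation is one product of
$2\times2$ block matrices. We also give a direct proof that the complex
analogue holds exactly in sizes $n\le3$, and we find the best replacement for it
that is valid in all sizes.
\end{abstract}

\maketitle

\section{Introduction}

Connes' embedding problem, answered in the negative in~\cite{JNVWY}, concerns the
approximation of traces on operator algebras by traces on matrices. Work of
Kirchberg~\cite{Ki93} reduces it to a question about second--order moments of
unitaries, and this led Dykema and Juschenko~\cite{DJ} to study the sets defined
below. Throughout, $\tr$ is the normalized trace on matrices of any size, and
$\Theta_n$ is the set of $n\times n$ \emph{correlation matrices}, that is, of
positive semidefinite complex matrices with $1$'s on the diagonal.

\begin{defi}
The \emph{moment matrix} of unitaries $U_1,\ldots,U_n$ with respect to a tracial
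state $\tau$ is $\big(\tau(U_i^*U_j)\big)_{1\le i,j\le n}$.
Let $\Gc_n$ be the set of moment matrices arising from C$^*$--algebras with
faithful tracial states. Let $\Fc_n$ be the closure of the set of those arising
from matrix algebras with $\tau=\tr$. Let $\Cc_n$ be the convex hull of the
matrices $w^*w$, where $w\in\Tcirc^n$ is a row vector with entries of modulus one.
\end{defi}

All three sets lie in $\Theta_n$. A convex combination of $m$ matrices $w^*w$ with
positive weights is the moment matrix of unitaries in the commutative algebra
$\Cpx^m$, so $\Cc_n\subseteq\Gc_n$. The following observation from~\cite{DJ} is
not needed for the proof of the main theorem.

\begin{lemma}\label{lem:conv}
The set $\Fc_n$ is convex, contains $\Cc_n$, and is preserved by conjugation with
diagonal unitaries.
\end{lemma}
\begin{proof}
Given two $n$--tuples of unitary matrices, tensor them with identity matrices to
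make their sizes equal. Their direct sum then has the average moment matrix.
Being closed, $\Fc_n$ is therefore convex. It contains each $w^*w$, as we see from
$1\times1$ unitaries. For the last claim, multiply each unitary by a scalar of
modulus one.
\end{proof}

Our main subject is Theorem~3.1 of~\cite{DJ}, which asserts that
\[
M_n(\Reals)\cap\Theta_n\subseteq\Fc_n\qquad\text{for every }n.
\]
The proofs known to us follow Tsirelson~\cite{Ts87}. One constructs, or quotes, a
family of anticommuting symmetries, forms linear combinations of them, and derives
unitarity and the moments from the Clifford relations. The family is given by
tensor products of Pauli matrices in~\cite{DJ}, \cite{AMO} and~\cite[Lemma~2.6]{PV},
by the fermionic Fock space in~\cite{Ri08}, and by the CAR algebra
in~\cite[Corollary~2.5]{HM11}.

In Section~\ref{sec:real} we give a proof that needs no such family and no
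algebraic relation between distinct matrices. The point is to abandon the
normalization of the diagonal, after which a matrix can be built up from $0$ by
adding rank one terms. The simplification lies in the argument and not in the
resulting unitaries, which are the familiar ones (see Remark~\ref{rem:credit}).
In Section~\ref{sec:small} we reprove the result of~\cite{DJ} that
$\Fc_n=\Theta_n$ if and only if $n\le3$, without using extreme points.
In Section~\ref{sec:int} we deduce from the main theorem that
$\frac12(I+X)\in\Fc_n$ for all $X\in\Theta_n$, and we show that $\frac12$ is
optimal.

\section{Real matrices}\label{sec:real}

Here is the main theorem, in the exact form that the construction in~\cite{DJ}
also yields.

\begin{thm}\label{thm:real}
If $X\in M_n(\Reals)\cap\Theta_n$ has rank $r$, then $X$ is the moment matrix of
$n$ real symmetric unitaries of size $2^r$. In particular,
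$M_n(\Reals)\cap\Theta_n\subseteq\Fc_n$.
\end{thm}

\begin{proof}
By the spectral theorem, $X$ is a sum of $r$ matrices $xx^t$ with $x\in\Reals^n$.
We show by induction on $r$ that for every such sum $X$, whatever its diagonal,
there are real symmetric matrices $A_1,\ldots,A_n$ of size $2^r$ with
\begin{equation}\label{eq:ind}
\tr(A_iA_j)=X_{ij}\qquad\text{and}\qquad A_i^2=X_{ii}I.
\end{equation}
When $X_{ii}=1$ for all $i$, these are the required unitaries.

For $r=0$, take $A_i=0$. Given matrices $A_i$ for $X$ and a vector
$x\in\Reals^n$, put
\[
B_i=\begin{pmatrix}x_iI&A_i\\A_i&-x_iI\end{pmatrix},
\quad\text{so that}\quad
B_iB_j=\begin{pmatrix}A_iA_j+x_ix_jI&x_iA_j-x_jA_i\\
x_jA_i-x_iA_j&A_iA_j+x_ix_jI\end{pmatrix}.
\]
Taking the trace gives $\tr(B_iB_j)=X_{ij}+x_ix_j$, and taking $j=i$ gives
$B_i^2=(X_{ii}+x_i^2)I$. Thus the $B_i$ satisfy~\eqref{eq:ind} for $X+xx^t$.
\end{proof}

\begin{remark}\label{rem:credit}
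The block matrix $B_i$ is classical. Up to scaling and signs it is a Halmos
dilation~\cite{Ha50}. It is also a form of the doubling construction for sums of
squares identities (see~\cite{ZH}), and with $x_i=1$ it is the recursion
in~\cite{Hu19}. If the induction is unwound, one obtains the Clifford matrices
of~\cite{DJ}, with the two Pauli matrices interchanged. Our contribution is only
the hypothesis~\eqref{eq:ind}, which carries unitarity and the moments through
the induction together. It removes the need to define generators, to check that
they anticommute, and to pass to linear combinations.
\end{remark}

No proof can produce essentially different unitaries, because some real
correlation matrices force anticommutation; see~\cite{Ts87}
and~\cite[Theorem~1.2]{PV}. The next example illustrates this. It also recovers
$\Fc_6\ne\Cc_6$ from~\cite[Proposition~3.6]{DJ}, by the reasoning
of~\cite[Corollary~2.5]{HM11}. For a tracial state $\tau$ we write
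$\|a\|_2=\tau(a^*a)^{1/2}$. If $Y$ is the moment matrix of $U_1,\ldots,U_n$, then
\begin{equation}\label{eq:gram}
\Big\|\sum_j c_jU_j\Big\|_2^2=c^*Yc\qquad(c\in\Cpx^n).
\end{equation}

\begin{example}
Let $X$ be the Gram matrix of the vectors $e_k$ and $(e_k+e_l)/\sqrt2$, $k<l$, in
$\Reals^r$. Suppose that it is the moment matrix of unitaries $U_k$ and $U_{kl}$
for a faithful tracial state. By~\eqref{eq:gram}, $U_{kl}=(U_k+U_l)/\sqrt2$, and
$U_{kl}^*U_{kl}=I$ becomes
\[
U_k^*U_l+U_l^*U_k=0\qquad(k<l).
\]
If $r=3$ and the algebra is $\Cpx^m$, then any one coordinate gives three pairwise
perpendicular unit vectors in the plane, which is impossible. So for $r=3$ we have
$X\notin\Cc_6$, while $X\in\Fc_6$ by Theorem~\ref{thm:real}.
\end{example}

\section{Complex matrices of small size}\label{sec:small}

The following combines Corollaries~2.8 and~2.11 of~\cite{DJ}, which are derived
there from a description of the extreme points of $\Theta_n$. For the first part
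we use instead the change of basis that Helm and Strunz~\cite{HS} apply to
coplanar Bloch vectors. For the second we keep the example of~\cite{DJ} and turn
the obstruction of~\cite[Corollary~2.3]{HM11} into a linear inequality.

\begin{thm}\label{thm:small}
If $n\le3$, then $\Cc_n=\Fc_n=\Gc_n=\Theta_n$. If $n\ge4$, then some element of
$\Theta_n$ lies in neither $\Fc_n$ nor $\Gc_n$.
\end{thm}

\begin{proof}
Let $n\le3$ and $X\in\Theta_n$. It suffices to show that $X\in\Cc_n$. The rows of
the Fourier matrix show that $I\in\Cc_n$, so we may assume that the smallest
eigenvalue $\lambda$ of $X$ is less than $1$. Write $X-\lambda I=F^*F$, where $F$
has columns $f_1,\ldots,f_n\in\Cpx^2$. The self--adjoint $2\times2$ matrices form a
real space of dimension $4>n$, so there is such a matrix $Z\ne0$ with
$f_j^*Zf_j=0$ for all $j$. After a unitary change of basis in $\Cpx^2$, we have
$Z=\diag(a,b)$ and
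\[
|F_{1j}|^2+|F_{2j}|^2=1-\lambda,\qquad a|F_{1j}|^2+b|F_{2j}|^2=0.
\]
If $a=b$, these equations give $Z=0$. So $a\ne b$, and they determine $|F_{1j}|$
and $|F_{2j}|$ independently of $j$. Each row of $F$ is thus a multiple of a vector
in $\Tcirc^n$. Hence $X=\lambda I+F^*F$ is a nonnegative combination of matrices
$w^*w$ with $w\in\Tcirc^n$. The diagonal shows that the weights add up to $1$.

Now let $n\ge4$, and let $Y$ be the moment matrix of $U_1,\ldots,U_n$ for any
tracial state. Put $W=U_1^*U_2$ and
\[
S_3=(U_1+U_2)/\sqrt2,\qquad S_4=(\iu U_1+U_2)/\sqrt2.
\]
Then $S_3^*S_3-I=\RE W$ and $S_4^*S_4-I=\IM W$. From $\|S_j\|\le2$ and
\[
S_j^*S_j-I=S_j^*(S_j-U_j)+(S_j-U_j)^*U_j
\]
we get $\|S_j^*S_j-I\|_2\le3\|S_j-U_j\|_2$. So, by~\eqref{eq:gram},
\[
1=\|\RE W\|_2^2+\|\IM W\|_2^2\le9\,(c^*Yc+d^*Yd),
\]
where $c=(e_1+e_2)/\sqrt2-e_3$ and $d=(\iu e_1+e_2)/\sqrt2-e_4$. This inequality
holds on $\Gc_n$ and, by continuity, on $\Fc_n$. But $c^*Xc=d^*Xd=0$ when $X$ is
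the Gram matrix $(f_i^*f_j)$ of $n$ unit vectors in $\Cpx^2$ beginning with
$e_1$, $e_2$, $(e_1+e_2)/\sqrt2$, $(\iu e_1+e_2)/\sqrt2$.
\end{proof}

\section{Nonempty interior}\label{sec:int}

For $n\ge3$ and $X\in\Theta_n$, Proposition~4.1 of~\cite{DJ} gives
$tX+(1-t)I\in\Cc_n$ with $t=6/(n^2-n)$. This was improved to
$t=1/\lfloor\sqrt n\rfloor$ in~\cite[Remark~35]{KLPR}. We do not revisit these
bounds for $\Cc_n$. For the larger set $\Fc_n$, Theorem~\ref{thm:real} gives a
constant independent of $n$.

\begin{cor}\label{cor:half}
For every $X\in\Theta_n$ we have $\frac12(I+X)\in\Fc_n$. Hence $\Fc_n$ contains
every self--adjoint matrix $Y$ with $1$'s on the diagonal and $\|Y-I\|\le\frac12$.
\end{cor}
\begin{proof}
Let $D$ be diagonal with entries in $\{1,\iu\}$, and let bars denote entrywise
conjugation. The matrix $\frac12(D^*XD+D\overline XD^*)$ is a real correlation
matrix, so it lies in $\Fc_n$. Conjugating by $D$ gives
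$\frac12(X+D^2\overline XD^2)\in\Fc_n$. As $D^2$ runs over all diagonal sign
matrices, the average of $D^2\overline XD^2$ is $I$, and Lemma~\ref{lem:conv} gives
the first claim. For the second, take $X=2Y-I$.
\end{proof}

The constant is optimal. The proof uses a fourth moment computation of the kind
familiar from noncommutative Khintchine inequalities (\emph{cf.}~\cite{HM07}).

\begin{prop}
If $0<t\le1$ and $tX+(1-t)I\in\Fc_n$ for all $n$ and all $X\in\Theta_n$, then
$t\le\frac12$.
\end{prop}
\begin{proof}
Fix $r\ge2$. Let $\Omega$ be the set of vectors $r^{-1/2}(z_1,\ldots,z_r)^t$ with
$z_k^3=1$ for all $k$. Let $X$ be the Gram matrix of a list containing each vector
of $\Omega\cup\{e_1,\ldots,e_r\}$ exactly $m$ times. Choose unitary matrices whose
moment matrix is within $1/m$ of $tX+(1-t)I$ in each entry, and let $T_f$ be the
average of the $m$ unitaries that correspond to $f$. Then $\|T_f\|\le1$ and
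\[
\tr(T_f^*T_g)=t\,f^*g+o(1),
\]
where $o(1)$ refers to $m\to\infty$ with $r$ fixed.

Put $A_k=T_{e_k}$ and $L_f=\sum_kf_kA_k$ for $f\in\Omega$. Expanding the square
gives $\|T_f-L_f\|_2^2=o(1)$. Since also $\|L_f\|\le\sqrt r$, we have
\begin{equation}\label{eq:four}
\tr\big((L_f^*L_f)^2\big)=\tr\big((T_f^*T_f)^2\big)+o(1)\le t+o(1).
\end{equation}
The mean of $\bar z_az_b\bar z_cz_d$ is $1$ if $\{a,c\}=\{b,d\}$ and is $0$
otherwise. So the mean over $\Omega$ of the left side of~\eqref{eq:four} is
\[
\frac1{r^2}\tr\Big(\big({\textstyle\sum_k}A_k^*A_k\big)^2
+\big({\textstyle\sum_k}A_kA_k^*\big)^2
-{\textstyle\sum_k}(A_k^*A_k)^2\Big)\ge2t^2-\frac tr+o(1).
\]
Here we used $\tr(H^2)\ge(\tr H)^2$ for self--adjoint $H$, and $\|A_k\|\le1$.
Letting $m\to\infty$ gives $t\le\frac12+\frac1{2r}$, and $r$ was arbitrary.
\end{proof}

\end{document}
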